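\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\bar{\mathcal{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}

\title[Curves and Prym varieties of given $p$-ranks]{Curves and Prym varieties of given $p$-ranks\\ from cycles of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An unramified double cover $\pi:Y\to X$ of a smooth curve of genus $g$ in odd characteristic $p$ determines two $p$-ranks: that of $X$, denoted $f$, and that of the Prym variety, denoted $f'$.
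For $p\le 19$, Celik, Elias, G\"une\c{s}, Newton, Ozman, Pries and Thomas showed that the pair $(f,f')$ occurs, in a family of the expected dimension, when $f$ is at least about $2g/3$ and $f'$ is at least about $g/3$.
We give a short proof which needs no computer and applies to every odd $p$.
By smoothing a cover of a cycle of elliptic curves that is ramified at the nodes, we obtain every pair with $f\ge 1$ when $p\ge 5$.

\smallskip\noindent
Keywords: curve, Prym variety, $p$-rank, admissible cover, moduli space.\\
MSC: 11G20, 14H10, 14H30, 14H40.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of odd characteristic $p$.
An abelian variety over $k$ has \emph{$p$-rank} $f$ if exactly $p^f$ of its $k$-points are killed by $p$; for a curve, one applies this definition to the Jacobian.
Let $X$ be a smooth curve of genus $g\ge2$ and let $\pi:Y\to X$ be a connected unramified double cover.
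Up to isogeny, $\Jac(Y)$ is the product of $\Jac(X)$ with the \emph{Prym variety} $P_\pi$, which has dimension $g-1$.

These covers have a moduli space $\cR_g$ of dimension $3g-3$.
Write $\cR_g^{(f,f')}$ for the locus on which $X$ and $P_\pi$ have $p$-ranks $f$ and $f'$.
Each drop in $p$-rank should impose one condition, so the expected dimension of this locus is $g-2+f+f'$.

\begin{question}[{see \cite[Section 1]{CEG}}]\label{Q}
Given $0\le f\le g$ and $0\le f'\le g-1$, is $\cR_g^{(f,f')}$ non-empty?
Does it have a component of the expected dimension?
\end{question}

The following cases are known.
\begin{itemize}
\item[-] Faber and van der Geer \cite[Sections 4--7]{FvdG} show that $\cR_g^{(0,0)}$ is non-empty of the expected dimension when $g=3$, and when $g=2$ and $p\ge5$. When $p=3$, both $\cR_2^{(0,0)}$ and $\cR_2^{(1,0)}$ are empty.
\item[-] Ozman and Pries \cite{OP} give a positive answer when $p\ge5$ and $f'\ge g/2-1$.
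\item[-] The main theorem of Celik et al.\ \cite[Theorem 7.6]{CEG} assumes a positive answer for $\cR_3^{(f_1,0)}$ whenever $f_0\le f_1\le3$. It deduces one for $g=3r+2s$, $f'\ge r+s-1$ and $f\ge rf_0$ (with $f\ge rf_0+2s$ if $p=3$).
They verify the assumption for $f_0=2$ and $3\le p\le19$, which gives their unconditional result \cite[Corollaries 1.2, 1.3 and 7.7]{CEG}.
\end{itemize}
That verification uses Bruin's equations for covers of plane quartics, a computer search through Hasse--Witt matrices for each prime, Verra's description of the fibers of the Prym map, and work of Katsura and Oort on the supersingular locus.
We prove the following without any of these tools.

\begin{theorem}\label{Tmain}
Let $p$ be odd, $g\ge2$, $0\le f\le g$ and $0\le f'\le g-1$.
Then $\cR_g^{(f,f')}$ has a non-empty component of dimension $g-2+f+f'$ in each of these cases:
\begin{enumerate}
\item $f\ge1$ (with $f+f'\ge g$ if $p=3$);
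\item $g=3r+2s$ for integers $r,s\ge0$ and $f'\ge r+s-1$ (with $f\ge2s$ if $p=3$).
\end{enumerate}
\end{theorem}

Part (2) is the conclusion of \cite[Theorem 7.6]{CEG} in its strongest form $f_0=0$, with no assumption and for every odd $p$.
So it contains that theorem and its corollaries.
Taking $g=3$, it also contains the existence results \cite[Propositions 3.4 and 5.2]{CEG}, proved there for $p\le19$ and for $p\equiv5\bmod6$ respectively.
Part (1) alone gives all of \cite[Corollary 7.7]{CEG} except the cases $f=0$ and $(p,g,f,f')=(3,3,2,0),\ (3,6,4,1),\dots,(3,3r,2r,r-1),\dots$.

The idea behind part (1) is to let the cover ramify at the nodes of a singular curve.
In \cite{OP, CEG}, covers are glued at unramified points.
Every such node adds a torus to the Prym variety and raises $f'$, so one needs special pieces of larger genus to keep $f'$ small.
We instead take $g-1$ double covers of elliptic curves, each with two ramification points, and join these points to form a cycle.
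The Prym variety then has no toric part, and the two $p$-ranks are read off from $2g-2$ elliptic curves which move independently.
The only arithmetic input is the number of supersingular Legendre parameters.
A dimension count, with no induction on $g$, shows that the cover can be smoothed without changing its $p$-ranks.

We have not found part (1) in the literature.
Covers ramified at nodes go back to Beauville \cite{Be}.
The closest use of them that we know is by Chang et al.\ \cite{CDG}, who glue at ramification points to study the $p$-ranks of double covers of a fixed elliptic curve.
Smoothing by purity and a dimension count is the method of \cite{FvdG, AP, OP}.
Part (2) combines known ideas: we perform the gluing of \cite{OP, CEG} in a single step, and we replace the computer-generated pieces of \cite{CEG} by the genus $3$ covers of \cite{FvdG}.
Since genus $3$ is the difficult point in \cite{CEG}, we include a proof of what we need there.
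As in \cite{CEG}, the genus $2$ case with $f=0$ is quoted.

\subsection{Outline of the paper}
Section \ref{Sback} recalls admissible covers and proves purity.
Section \ref{Ssmall} describes the pieces to be glued.
Section \ref{Sarb} proves the smoothing criterion and Theorem \ref{Tmain}.
The proof of part (1) does not use Section \ref{Sgenus3}.

\section{Background}\label{Sback}

\subsection{Notation}
Curves are projective and connected, with at worst nodes.
Components are irreducible components.
Moduli spaces are Deligne--Mumford stacks over $k$, and local statements about them refer to \'etale charts.
We write $\cA_g$ for the moduli space of principally polarized abelian varieties of dimension $g$.

\subsection{The $p$-rank}
Let $\varphi$ be a $p$-linear endomorphism of an $N$-dimensional vector space over an algebraically closed field.
Its \emph{stable rank} $\rho$ is the rank of $\varphi^N$, and the equation $\varphi(v)=v$ has $p^\rho$ solutions.
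The $p$-rank $f_C$ of a curve or abelian variety $C$ is the stable rank of Frobenius on $\HH^1(C,\cO_C)$.
For a nodal curve with dual graph $\Gamma$ and normalized components $C_i$, the normalization sequence gives
\begin{equation}\label{Enodal}
f_C=b_1(\Gamma)+\sum_i f_{C_i}.
\end{equation}
The curve has \emph{compact type} if $\Gamma$ is a tree.

The next lemma is the usual purity statement, see \cite[Lemma 1.6]{Oort} and \cite[Lemma 2.1]{FvdG}.
We need it for a summand of $\HH^1$, so we recall the proof by Artin--Schreier equations; compare \cite[Section 4.2]{LV}.

\begin{lemma}\label{Lpurity}
Let $\varphi$ be a $p$-linear endomorphism of a vector bundle on an irreducible variety $S$.
Let $\rho(z)$ be its stable rank at $z\in S$, and let $\rho_0$ be the generic value.
For $j\le\rho_0$, the set $\{\rho\le j\}$ is closed and each of its components has codimension at most $\rho_0-j$.
\end{lemma}

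\begin{proof}
The set is defined by minors of a power of $\varphi$, so it is closed.
By induction on $\rho_0-j$, it suffices to show that $D=\{\rho<\rho_0\}$ has no component of codimension at least $2$.
Suppose it has one.
After shrinking $S$, we may assume that $S$ is affine, the bundle is trivial of rank $N$, and $D$ is non-empty of codimension at least $2$.

The equation $\varphi(v)=v$ defines a closed subscheme $G\subset\mathbb{A}^N_S$.
It is \'etale over $S$ by the Jacobian criterion, and has $p^{\rho(z)}$ geometric points over $z$.
Replace $S$ by its normalization in a finite extension of $k(S)$ that splits the generic fiber of $G$.
By Zariski's main theorem, $G$ is now a disjoint union of $p^{\rho_0}$ affine open subschemes of $S$.
Counting points shows that each contains $S\setminus D$.
Since $S$ is normal, each has the same ring of functions as $S$, and so equals $S$.
Thus $D$ is empty, a contradiction.
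\end{proof}

\subsection{Moduli spaces}\label{Smoduli}
An \emph{admissible cover} $\pi:Y\to X=Y/\sigma$ consists of a stable curve $Y$ of genus $2g-1$ and an involution $\sigma$ whose fixed points are all nodes at which $\sigma$ preserves both branches.
Then $X$ is stable of genus $g$.
We use these standard facts \cite[Sections 3 and 4.3]{ACV}.
\begin{itemize}
\item[-] Admissible covers form a smooth proper stack $\bR_g$ of pure dimension $3g-3$, in which $\cR_g$ is open and dense.
\item[-] Near a point where $X$ has $n$ nodes, there are functions $t_1,\dots,t_n$ such that the nodes of a nearby curve $X_z$ correspond to the indices $i$ with $t_i(z)=0$.
Where all $t_i$ vanish, the cover is obtained by deforming the pointed normalization of $(Y,\sigma)$ and gluing in the same pattern.
\end{itemize}

The spaces $\HH^1(Y,\cO_Y)$ form a vector bundle on $\bR_g$.
It splits under $\sigma$ as $H^+\oplus H^-$, where $H^+$ has fiber $\HH^1(X,\cO_X)$ and $H^-$ has rank $g-1$.
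Frobenius preserves both summands, with stable ranks
\[
f=f_X\qquad\text{and}\qquad f'=f_Y-f_X.
\]
On $\cR_g$, the number $f'$ is the $p$-rank of $P_\pi$.
We call $(n;f,f')$ the \emph{type} of $\pi$, where $n$ is the number of nodes of $X$.

\section{Double covers of curves of small genus}\label{Ssmall}

\subsection{Covers of an elliptic curve with two branch points}
For $\lambda\in k\setminus\{0,1\}$, let $E_\lambda$ be the elliptic curve $y^2=x(x-1)(x-\lambda)$.
We call $\lambda$ ordinary or supersingular according as $E_\lambda$ has $p$-rank $1$ or $0$.
There are exactly $(p-1)/2$ supersingular values \cite[Theorem V.4.1]{Sil}.

For distinct $\lambda,\mu\in k\setminus\{0,1\}$, let $C_{\lambda,\mu}$ be the smooth curve with function field
\[
k\Bigl(x,\ \sqrt{x(x-1)(x-\lambda)},\ \sqrt{x(x-1)(x-\mu)}\Bigr).
\]

\begin{lemma}\label{Lbead}
The double cover $C_{\lambda,\mu}\to E_\lambda$ has exactly two branch points, and $C_{\lambda,\mu}$ has genus $2$ and $p$-rank $f_{E_\lambda}+f_{E_\mu}$.
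Every double cover of a smooth genus $1$ curve with exactly two branch points has this form.
\end{lemma}

\begin{proof}
The cover adjoins a square root of $(x-\mu)/(x-\lambda)$.
On $E_\lambda$ this function has two simple zeros and one double pole, which gives the branch points and the genus.
The three quadratic subextensions over $k(x)$ correspond to $E_\lambda$, $E_\mu$ and the rational curve $w^2=(x-\lambda)(x-\mu)$.
Hence $\Jac(C_{\lambda,\mu})$ is isogenous to $E_\lambda\times E_\mu$.

Conversely, a double cover of a genus $1$ curve $E$ branched at $P\ne P'$ adjoins a square root of a function $h$ with divisor $P+P'-2D$.
Since $\deg D=1$, we may multiply $h$ by a square and assume that $D$ is a point.
This point is neither $P$ nor $P'$, as $E$ is not rational.
So $h:E\to\mathbb{P}^1$ has degree $2$ and is branched over $\infty$ but not over $0$.
Choose a coordinate $x$ on $\mathbb{P}^1$ placing the other three branch points at $0,1,\infty$.
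Let $\lambda$ and $\mu$ be its values at $h=\infty$ and $h=0$.
Then $E\simeq E_\lambda$ and $h$ is a constant multiple of $(x-\mu)/(x-\lambda)$.
\end{proof}

\subsection{Unramified covers of $p$-rank $0$ when $g=2,3$}\label{Sgenus3}
We quote the following from \cite[Section 4 and Theorem 6.1]{FvdG}:
\begin{equation}\label{Egenus2}
\text{if $p\ge5$, then $\cR_2^{(0,0)}$ is finite and non-empty.}
\end{equation}
The next result and its proof come from \cite[4.2--4.4 and 5.5]{FvdG}, where the existence argument for $p\ge5$ is credited to Oort.

\begin{proposition}\label{Pgenus3}
For every odd $p$, the stratum $\cR_3^{(0,0)}$ is non-empty of dimension at most $1$.
\end{proposition}

\begin{proof}
Let $U\subset\bR_3$ be the open locus where $Y$, and hence $X$, has compact type.
Covers in $U$ are \'etale.
Indeed, each component of $X$ carries an even number of branch points, so the branched nodes form a subgraph of a tree with all degrees even, and such a subgraph has no edges.

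\smallskip\noindent\emph{Dimension.}
Let $W$ be the closure in $\bR_3$ of a component of $\cR_3^{(0,0)}$, and let $d=\dim W$.
Then $W$ is proper, and $W\subset U$ by \eqref{Enodal}.
Over $U$ we have $\pi_*\cO_Y=\cO_X\oplus L$ with $L^{2}$ trivial, so Grothendieck--Riemann--Roch gives $c_1(H^+)=c_1(H^-)$ with rational coefficients.
The classes $-c_1(H^+)$ and $-c_1(H^-)$ are the pullbacks of the ample Hodge classes under the Torelli map $W\to\cA_3$ and the Prym map $W\to\cA_2$.
The first map is generically finite, so $c_1(H^+)^d$ has non-zero degree on $W$.
Hence the second map is also generically finite.
Its image lies in the $p$-rank $0$ locus of $\cA_2$, which has dimension $1$ \cite[Theorem 7]{Kob}.
Thus $d\le1$.

\smallskip\noindent\emph{Existence when $p=3$.}
The genus $1$ curves $v^2=x^3+x+1$ and $w^2=x^4+x-1$ are supersingular, since neither polynomial has an $x^2$ term.
Their branch loci in $\mathbb{P}^1$ are disjoint.
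So their fiber product is an unramified double cover, with $f'=0$, of
\[
X:\ y^2=(x^3+x+1)(x^4+x-1)=x^7+x^5-x^4-x^3+x^2-1=:\sum c_ix^i.
\]
The Cartier--Manin matrix of $X$ is
\[
(c_{3i-j})_{1\le i,j\le3}=\begin{pmatrix}1&0&-1\\1&-1&-1\\0&1&0\end{pmatrix}.
\]
Its entries lie in $\mathbb{F}_3$ and its cube is zero, so $f=0$.

\smallskip\noindent\emph{Existence when $p\ge5$.}
The map $\tau:U\to\cA_5$ sending $\pi$ to $\Jac(Y)$ is proper, because the Torelli map is proper on curves of compact type.
It is quasi-finite on $\cR_3$, so $\tau(U)$ is closed of pure dimension $6$.
Take $Y_1\to X_1$ in $\cR_2^{(0,0)}$, and attach two copies of a supersingular elliptic curve $E$ at conjugate points of $Y_1$.
This shows that $A=\Jac(Y_1)\times E^2$ lies in $\tau(U)$.
By Lemma \ref{Lpurity}, a component $B$ through $A$ of the $p$-rank $0$ locus of $\tau(U)$ has dimension at least $6-5=1$.

By properness, some irreducible closed subset of $U$ maps onto $B$.
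Let $Y\to X$ be its geometric generic point.
Then $Y$ specializes to a curve with Jacobian $A$.
That curve has a component of genus $3$, because a principally polarized abelian variety factors uniquely into indecomposable ones.
So $Y$ has a component $Y_0$ of genus at least $3$.
As $Y$ has genus $5$, the involution preserves $Y_0$.
It acts freely, so $Y_0$ has genus $3$ or $5$.

If the genus is $3$, then the rest of $Y$ consists of two conjugate elliptic tails.
These are supersingular, and $Y_0\to Y_0/\sigma$ lies in the finite set $\cR_2^{(0,0)}$.
This leaves finitely many possibilities for $\Jac(Y)$, contradicting $\dim B\ge1$.
So $Y=Y_0$ is smooth, and $\cR_3^{(0,0)}$ is non-empty.
\end{proof}

\section{Results for arbitrary $g$}\label{Sarb}

\subsection{A smoothing criterion}

\begin{definition}
A $k$-point $\xi$ of $\bR_g$ of type $(n;f,f')$ is \emph{good} if the locus of points of that type has dimension at most $g-2+f+f'-n$ at $\xi$.
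\end{definition}

\begin{proposition}\label{Psmooth}
Suppose that $\bR_g$ has a good point $\xi$ of type $(n_0;f_0,f_0')$.
If $f_0\le f\le g$ and $f_0'\le f'\le g-1$, then $\cR_g^{(f,f')}$ has a non-empty component of dimension $g-2+f+f'$.
\end{proposition}

\begin{proof}
Work on an irreducible chart $S$ around $\xi$, with functions $t_1,\dots,t_{n_0}$ as in Section \ref{Smoduli}.
Shrink $S$ so that the two $p$-ranks are everywhere at least $f_0$ and $f_0'$.
Let $W$ be a component through $\xi$ of the closed set where they are at most $f$ and $f'$.
Lemma \ref{Lpurity}, applied to $H^+$ and then to $H^-$, gives
\begin{equation}\label{Elower}
\dim W\ge(3g-3)-(g-f)-(g-1-f')=g-2+f+f'.
\end{equation}

Let $(n_1;f_1,f_1')$ be the type of the generic point of $W$.
Then $f_1\le f$ and $f_1'\le f'$, and exactly $n_1$ of the $t_i$ vanish on $W$.
Inside $W$, impose in turn that the first $p$-rank equal $f_0$, that the second equal $f_0'$, and that the remaining $t_i$ vanish, each time keeping a component through $\xi$.
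By Lemma \ref{Lpurity} and Krull's principal ideal theorem, the resulting set has dimension at least
\[
\dim W-(f_1-f_0)-(f_1'-f_0')-(n_0-n_1).
\]
All its points have the type of $\xi$, so its dimension is at most $g-2+f_0+f_0'-n_0$.
Therefore
\[
\dim W\le g-2+f_1+f_1'-n_1.
\]
Comparing with \eqref{Elower}, we find that $(n_1;f_1,f_1')=(0;f,f')$ and $\dim W=g-2+f+f'$.
So the generic point of $W$ is the generic point of the required component.
\end{proof}

It remains to exhibit good points.

\subsection{Cycles of elliptic curves}

\begin{proof}[Proof of Theorem \ref{Tmain}(1)]
For $i\in\mathbb{Z}/(g-1)$, choose $\lambda_i\ne\mu_i$ in $k\setminus\{0,1\}$ so that exactly $f-1$ of the $\lambda_i$ and exactly $f'$ of the $\mu_i$ are ordinary.
When $p\ge5$, this is possible because there are at least two supersingular values.
When $p=3$ there is only one, so $\lambda_i$ and $\mu_i$ cannot both be supersingular.
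In that case we need $(g-f)+(g-1-f')\le g-1$, which is the hypothesis $f+f'\ge g$.

Let $P_i$ and $Q_i$ be the ramification points of $C_{\lambda_i,\mu_i}\to E_{\lambda_i}$.
Form $Y$ by identifying $Q_i$ with $P_{i+1}$ for every $i$.
(If $g=2$, this is one curve glued to itself.)
The involutions glue, and the quotient $X$ is a cycle of the curves $E_{\lambda_i}$.
Both dual graphs have $b_1=1$, so $X$ has genus $g$ and $Y$ has genus $2g-1$.
By \eqref{Enodal} and Lemma \ref{Lbead},
\begin{equation}\label{Ecycle}
f_X=1+\sum_i f_{E_{\lambda_i}},\qquad f_Y-f_X=\sum_i f_{E_{\mu_i}}.
\end{equation}
Thus $Y\to X$ is a point $\xi$ of $\bR_g$ of type $(g-1;f,f')$.

By Section \ref{Smoduli} and Lemma \ref{Lbead}, every nearby cover with $g-1$ nodes arises from the same construction, and its $2g-2$ parameters determine it up to finitely many choices.
If it has the type of $\xi$, then \eqref{Ecycle} shows that exactly $f-1+f'$ parameters are ordinary.
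The others lie in a finite set.
So these covers form a locus of dimension at most
\[
f-1+f'=(g-2+f+f')-(g-1).
\]
Hence $\xi$ is good, and Proposition \ref{Psmooth} applies.
\end{proof}

\subsection{Chains of curves of genus $2$ and $3$}

\begin{proof}[Proof of Theorem \ref{Tmain}(2)]
Let $m=r+s$.
Choose good points $Y_i\to X_i$ of $\cR_{g_i}$ of type $(0;f_i,0)$, for $1\le i\le m$, as follows.
For $r$ of the indices take $(g_i,f_i)=(3,0)$, using Proposition \ref{Pgenus3}.
For the other $s$ indices take $(g_i,f_i)=(2,0)$ if $p\ge5$, using \eqref{Egenus2}.
If $p=3$, take instead $(g_i,f_i)=(2,2)$, using a general point of the component from part (1).
Then $f_0:=\sum_{i=1}^m f_i$ equals $0$ if $p\ge5$ and $2s$ if $p=3$.

For each $i<m$, glue a pair of conjugate points of $Y_i$ to a pair of conjugate points of $Y_{i+1}$, keeping all the pairs disjoint.
This gives a cover $Y\to X$, where $X$ is a chain of the $X_i$ and has genus $g$.
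The dual graph of $Y$ has $m$ vertices and $2(m-1)$ edges, so $b_1=m-1$.
By \eqref{Enodal}, the cover is a point $\xi$ of $\bR_g$ of type $(m-1;f_0,m-1)$.

A nearby cover of the same type is a chain of deformations of the pieces.
The $p$-ranks of the pieces cannot drop nearby and their sums are fixed, so each piece keeps its type.
Counting the moduli of the pieces and the $2(m-1)$ attaching points, we see that these covers form a locus of dimension at most
\[
\sum_{i=1}^m(g_i-2+f_i)+2(m-1)=g-2+f_0.
\]
Hence $\xi$ is good.
Proposition \ref{Psmooth} gives the result for all $f\ge f_0$ and $f'\ge r+s-1$.
\end{proof}

\begin{remark}
The least possible value of $r+s$ is $\lceil g/3\rceil$.
So for $p\ge5$, the only cases of Question \ref{Q} that Theorem \ref{Tmain} does not treat are those with $f=0$ and $f'<\lceil g/3\rceil-1$.
\end{remark}

\end{document}
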